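\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{The exchange law for two-soliton collisions in a near-integrable lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, to first order and with error bounds, the problem of the collision of two identical solitons in the Ablowitz-Ladik lattice with a polynomial onsite perturbation of strength $\eta$. The Salerno and quintic perturbations are special cases. The changes of the amplitudes, wavenumbers and lattice momentum are derivatives of one explicit function of the phase difference and the collision point. The relative error is $\eta/k^2$ up to logarithms, where $\pm k$ are the incoming wavenumbers, so the law holds for slow collisions almost down to $k\sim\sqrt\eta$. For every nonzero perturbation, amplitude, velocity and collision point, the first-order exchange is nonzero at all but finitely many phases. Its maximum is at least of order $\eta/k$, and reaches $\sqrt\eta$ up to logarithms. Thus the linear growth with $\eta$ seen in simulations is not uniform in the velocity, and onsite perturbations never compensate each other exactly. For broad solitons, we derive the ratio at which the Salerno and quintic terms cancel in the leading order. We also give an intersite term that cancels the first-order effect of the Salerno perturbation at every amplitude.
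\end{abstract}

\maketitle

\section{Introduction}

Solitons of an integrable equation keep their amplitudes and velocities in a collision. A weak conservative perturbation can change these quantities at first order, although the emitted radiation carries norm only at second order. This radiationless exchange was found numerically in the perturbed nonlinear Schr\"odinger (NLS) equation, where it was linked to the phase sensitivity of the exact two-soliton solution \cite{FKM,DSSS}; see also Ref.~\cite{DKK}.

Dmitriev, Kevrekidis, Malomed and Frantzeskakis \cite{DKMF} simulated it in the lattice
\begin{equation}
i\dot\psi_n+\frac{\psi_{n+1}-2\psi_n+\psi_{n-1}}{2h^2}+\delta|\psi_n|^2\psi_n+\frac{1-\delta}{2}|\psi_n|^2(\psi_{n+1}+\psi_{n-1})=\varepsilon|\psi_n|^4\psi_n ,
\label{source}
\end{equation}
which is the Ablowitz-Ladik (AL) model \cite{AL} at $\delta=\varepsilon=0$ and the Salerno model \cite{Sal} at $\varepsilon=0$. They reported a strong dependence of the outcome on the phase difference and the collision point, the loss of momentum conservation, a nearly linear growth of these effects with the perturbation, and an almost complete compensation between $\delta$ and $\varepsilon$.

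The analytical work on related problems covers other regimes. Formal perturbation theory is available for AL solitons \cite{DMR} and for many near-integrable equations \cite{KM}. Slow interactions in NLS models have been reduced to ordinary differential equations and separatrix maps, under the assumption that the pulses overlap weakly \cite{ZY}. Rigorous results for nonintegrable NLS equations treat fast solitons \cite{AFS}, a small soliton meeting a large one \cite{Per}, and slow solitons with opposite phases, which stay far apart \cite{Mou}. For lattices, there are bounds on the distance between small AL and discrete-NLS solutions \cite{HKC}. We know of no result that gives the outcome of a fully overlapping lattice collision with a controlled error. The objective of this work is to obtain one that remains valid for slow solitons, where the effect is largest.

We consider the model
\begin{equation}
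i\dot u_n+(1+\rho_n)\left[u_{n+1}+u_{n-1}+\eta F'(\rho_n)u_n\right]=0,\qquad \rho_n=|u_n|^2,
\label{model}
\end{equation}
where $\eta>0$ is small and $F\neq0$ is a real polynomial with $F(0)=0$. Every polynomial onsite nonlinearity takes this form after a uniform phase rotation. In particular, setting $u\propto\psi$ with $|u|^2=h^2(1-\delta)|\psi|^2$ and dividing time by $2h^2$ turns Eq.~(\ref{source}) into Eq.~(\ref{model}) with
\begin{equation}
\eta F=(a_3+a_5)\rho-\tfrac12a_5\rho^2,\qquad a_3=\frac{2\delta}{1-\delta},\qquad a_5=\frac{2\varepsilon}{h^2(1-\delta)^2}.
\label{cq}
\end{equation}
The norm $N$, the AL energy $Q$ and the lattice momentum $P$ are given by
\begin{equation}
N=\sum_n\ln(1+\rho_n),\qquad Q+iP=2\sum_n\bar u_nu_{n+1}.
\end{equation}
Equation (\ref{model}) has the Hamiltonian $Q+\eta H_1$, with $H_1=\sum_nF(\rho_n)$, and the symplectic form $\omega=\sum_n\omega_n$, with $\omega_n=d\ln(1+\rho_n)\wedge d\arg u_n$. It conserves $N$, so its solutions in $\ell^2$ are global. The AL soliton is
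\[
u_n=\sinh\mu\,\operatorname{sech}(\mu n-2t\sinh\mu\sin k)\,e^{ikn+2it\cosh\mu\cos k},
\]
up to shifts of position and phase.

Several tools used below come from earlier work. The Darboux transformation for the AL lattice is classical \cite{Geng}, and the canonical character of such transformations is a known principle \cite{KS}. Soliton coordinates that stay regular when eigenvalues merge were developed for the integrable NLS equation by Koch and Tataru \cite{KT}. Complex singularities are a standard means of showing that a Melnikov function does not vanish \cite{DR}. We derive the versions that we need.

\section{Analytical results}

\subsection{Formulation of the problem}

Take the AL two-soliton solution $U$ with parameters $(\mu,k)$ and $(\mu,-k)$. We assume $0<k\le\pi/2$; the substitution $u_n\to(-1)^n\bar u_n$ reduces $\pi/2<k<\pi$ to this case with the opposite sign of $F$. Let $x_c\in[0,1]$ be the collision point and $\varphi\in[-\pi,\pi]$ the phase difference ($-\Delta\alpha_0$ in Ref.~\cite{DKMF}). With $z=n-x_c$, the intensity is (see Sec.~\ref{sec:coord})
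\begin{gather}
1+|U_n|^2=\frac{\tau(z+1,t)\,\tau(z-1,t)}{\tau(z,t)^2},\qquad \tau=w(z)+(1+\kappa^2)\sinh^2\Omega t,
\label{tau}\\
w(z)=\cosh^2\mu z+\kappa^2\sin^2(kz+\varphi/2),\qquad \kappa=\frac{\sinh\mu}{\sin k},\qquad \Omega=2\sinh\mu\sin k .\nonumber
\end{gather}
Define $\xi(t)$ by $e^{2\mu\xi}=(1+\kappa^2)e^{2\Omega|t|}$, and let $F_1(z)=F(\sinh^2\mu\operatorname{sech}^2\mu z)$. Since $4\tau=e^{2\mu|z|}+e^{2\mu\xi}+O(1+\kappa^2)$,
\begin{equation}
F(|U_n|^2)=F_1(z-\xi)+F_1(z+\xi)+O\!\left(\frac{1+\kappa^2}{e^{2\mu|z|}+e^{2\mu\xi}}\right)
\label{tail}
\end{equation}
wherever the fraction is small. This estimate may be differentiated in $z$ and $\varphi$, and it holds for complex $\varphi$ in bounded sets. Away from the collision, the two pulses are thus located at $x_c\pm\xi(t)$.

The outcome of the collision is governed by the Melnikov function
\begin{equation}
\M(\varphi,x_c)=\sum_n\left[\int_{-\infty}^\infty F(|U_n|^2)\,dt-\frac{2\mu}{\Omega}\int_{-\infty}^\infty F_1(z')\,dz'\right].
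\label{M}
\end{equation}
The series converges exponentially by Eq.~(\ref{tail}), and its terms are elementary. Indeed, put $m(z)=2w(z)/(1+\kappa^2)-1$ and $\Delta_\pm=m(z\pm1)-m(z)$. Then $1+|U_n|^2=\prod_\pm[1+\Delta_\pm/(\cosh2\Omega t+m)]$, and
\[
\int_{-\infty}^\infty\frac{dt}{(\cosh2\Omega t+m)^{l+1}}=\frac{(-1)^l\mathcal K^{(l)}(m)}{\Omega\,l!},\qquad \mathcal K(m)=\frac{\arccos m}{\sqrt{1-m^2}},
\]
with $\mathcal K$ continued analytically to $m\geq1$. For the Salerno perturbation, $F=\rho$, the time integral in Eq.~(\ref{M}) equals $[(\Delta_++\Delta_-)\mathcal K-\Delta_+\Delta_-\mathcal K']/\Omega$.

As in Ref.~\cite{DKMF}, the initial half-separation $x_0$ is an integer. We define $T>0$ by $\xi(T)=x_0$ and solve Eq.~(\ref{model}) with $u(-T)=U(-T)$. Let $N_+$ and $N_-$ be the parts of the norm on the sites $n\ge1$ and $n\le0$. Initially $N_+-N_-$ is exponentially small in $x_0$, and $P=0$. We also introduce the operator
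\[
\mathcal X=\frac{2\sinh\mu\cos k}{\mu}\,(\partial_{x_c}+2k\partial_\varphi)-4\cosh\mu\sin k\,\partial_\varphi .
\]

\begin{theorem}
Fix $\mu>0$ and $F$. There is a constant $C$ such that the following holds for all $\varphi$, $x_c$ and $k\in(0,\pi/2]$, provided that
\begin{equation}
\eta\le 1/C,\qquad x_0\ge\frac2\mu\ln\frac1\eta,\qquad \chi:=x_0^C\,\frac{\eta}{k^2}\le1 .
\label{hyp}
\end{equation}
The field $u(T)$ differs by at most $x_0^C\eta/k$ in $\ell^2$ from an outgoing AL two-soliton state with the parameters
\begin{equation}
\tilde\mu_{1,2}=\mu\mp\frac\eta2\,\partial_\varphi\M,\qquad
\tilde k_{1,2}=\pm k+\frac{\eta}{4\mu}(\partial_{x_c}+2k\partial_\varphi)\M .
\label{law}
\end{equation}
At the same time,
\begin{equation}
N_+-N_-=-2\eta\,\partial_\varphi\M,\qquad P=\eta\,\mathcal X\M .
\label{law2}
\end{equation}
The error in each of Eqs.~(\ref{law}) and (\ref{law2}) is at most $\chi\eta/k$. The norm carried by the radiation, $N-2\tilde\mu_1-2\tilde\mu_2$, is at most $\chi\eta$.
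\end{theorem}

The proof occupies the next three subsections. The main difficulty is the limit $k\to0$. The two eigenvalues then merge, the collision lasts for a time of order $1/k$, and the outcome varies on the scale $\varphi\sim k$. The relative phase must therefore be followed with an accuracy better than $k$.

\subsection{Separating the solitons from the radiation}
\label{sec:coord}

For $v\in\ell^2$ and $|\lambda|>1$, consider the AL linear problem
\[
\Phi_{n+1}=L(v_n)\Phi_n,\qquad L(v)=\begin{pmatrix}\lambda&v\\-\lambda\bar v&1\end{pmatrix},\qquad\Phi=\begin{pmatrix}f\\g\end{pmatrix}.
\]
Iterating its Volterra form gives the Jost solutions $\Phi^\pm$, analytic in $\lambda$ and smooth in $v$. They are normalized by $\lambda^{-n}\Phi^-_n\to(1,0)$ as $n\to-\infty$ and $\Phi_n^+\to(0,1)$ as $n\to+\infty$. At the opposite ends, $\lambda^{-n}\Phi_n^-\to(a,0)$ and $\Phi_n^+\to(0,ae^{-N(v)})$, where
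\[
a(\lambda;v)=1-\frac{Q(v)+iP(v)}{2\lambda}+O(\lambda^{-2}).
\]

In this subsection $\mu>0$ and $k$ are free variables. Put $p=\mu+ik$ and $\lambda_0=e^p$, assume $a(\lambda_0;v)\ne0$, and take $\Phi=e^\gamma\Phi^-+\Phi^+$ at $\lambda=\lambda_0$. At each site define
\begin{gather}
S=|f|^2+|g|^2,\qquad r=\frac{e^\mu|f|^2+e^{-\mu}|g|^2}{S},\qquad b=-e^{ik}r,\qquad c=-2e^{ik}\sinh\mu\,\frac{f\bar g}{S},\nonumber\\
D_n(\lambda)=\begin{pmatrix}\lambda+b_n&c_n\\-\lambda\bar c_n&\lambda\bar b_n+1\end{pmatrix}.
\label{D}
\end{gather}
Then $D_n(\lambda_0)\Phi_n=0$ and $\det D_n=\bar b_n(\lambda-\lambda_0)(\lambda-1/\bar\lambda_0)$. The matrix $D_{n+1}L(v_n)D_n^{-1}$ has no pole at $\lambda_0$, and by the symmetry $\lambda\to1/\bar\lambda$ it has none at $1/\bar\lambda_0$. It therefore equals $L(u_n)$ for a new field $u$. Comparing coefficients and determinants gives
\begin{equation}
u_n=b_{n+1}v_n+c_{n+1},\qquad v_n=c_n+\bar b_nu_n,\qquad \frac{1+|u_n|^2}{1+|v_n|^2}=\frac{|b_{n+1}|}{|b_n|}.
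\label{BT}
\end{equation}
As $n$ runs from $-\infty$ to $+\infty$, $b_n$ goes from $-1/\bar\lambda_0$ to $-\lambda_0$, and $c\in\ell^2$. Hence
\begin{equation}
N(u)=N(v)+2\mu,\qquad a(\lambda;u)=a(\lambda;v)\,\frac{\lambda-\lambda_0}{\lambda-1/\bar\lambda_0}.
\label{trace}
\end{equation}

Now let $v$ be small, and take $p_j=\mu_j+ik_j$, $j=1,2$, with distinct $\lambda_j=e^{p_j}$. We make two such steps, using the solutions $\Phi^{(j)}=e^{\gamma_j}\Phi^-(\lambda_j)+\Phi^+(\lambda_j)$. In the second step, $\Phi^{(2)}$ is first multiplied by the matrix $D_n(\lambda_2)$ of the first step. The parameters are written as
\[
p_{1,2}=\sigma\pm\zeta,\qquad E=\zeta^2,\qquad \gamma_j=\beta_j-p_j-i(k_1+k_2),\qquad\beta_{1,2}=A\pm\zeta B .
\]
The resulting field is denoted by $u=\mathcal B(v,q)$, where $q=(\sigma,E,A,B)\in\mathbb C^4$. We call $v$ the radiation. The fields $\mathcal B(0,q)$ are the two-soliton states.

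\begin{lemma}
The map $\mathcal B$ is a local diffeomorphism, and
\begin{gather}
\omega(u)=\omega(v)+2\im\,(2\,d\sigma\wedge dA+dE\wedge dB),
\label{symp}\\
N(u)=N(v)+4\re\sigma,\qquad (Q+iP)(u)=(Q+iP)(v)+4\sum_je^{ik_j}\sinh\mu_j .
\label{inv}
\end{gather}
\end{lemma}

\emph{Proof.} Equations (\ref{inv}) follow from Eq.~(\ref{trace}). To prove Eq.~(\ref{symp}), consider one step at one site, and mark values at $n+1$ by primes. Put
\[
\tilde v=e^{ik}v,\qquad\tilde c=e^{ik}c,\qquad \varrho=\frac{1+|v|^2}{r}=\frac{1+|u|^2}{r'},\qquad Z=\varrho+u\bar{\tilde v}.
\]
Equations (\ref{BT}) say that $\tilde c=\tilde v+ru$ and $c'=u+r'\tilde v$. Thus $\tilde c\bar{\tilde v}=rZ-1$ and $u\bar c'=r'Z-1$. Since $\lambda_0f/g=-e^\mu c/(e^\mu-r)$ and $|c|^2=(e^\mu-r)(r-e^{-\mu})$, the linear problem gives
\[
\frac{g'}{g}=\frac{r(e^\mu Z-1)}{e^\mu-r},\qquad\frac{f'}{\lambda_0f}=\frac{r(1-e^{-\mu}\bar Z)}{r-e^{-\mu}},\qquad\frac{S'}{S}=(1+|v|^2)e^\mu r .
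\]
Substituting these in the definition of $c'$, we find $\tilde c\bar c'=-(1-e^\mu Z)(1-e^{-\mu}Z)/\varrho$. Multiplication by $u\bar{\tilde v}=Z-\varrho$ yields
\[
(1-rZ)(1-r'Z)=(1-Z/\varrho)(1-e^\mu Z)(1-e^{-\mu}Z).
\]
Apply $d\ln Z\wedge d\ln(\cdot)$ to both sides, and use $d\ln Z\wedge d\ln(1-xZ)=-d\ln x\wedge d\ln(1-xZ)$ for each of the five factors. The imaginary part of the result is
\[
d\ln r\wedge d\arg\frac{\tilde c}{\tilde v}+d\ln r'\wedge d\arg\frac{u}{c'}+d\ln\varrho\wedge d\arg\frac{u}{\tilde v}=d\mu\wedge d\arg\frac{f'g'}{\lambda_0fg}.
\]
Using the expression for $S'/S$, we can rearrange this as
\begin{gather*}
\omega_n(u)-\omega_n(v)=\Theta_{n+1}-\Theta_n-2\,dk\wedge d\ln(1+|v_n|^2),\\
\Theta=d\ln r\wedge d\arg c+d\mu\wedge d\arg(fg)+dk\wedge d\ln S .
\end{gather*}
Both sides are smooth forms, so points where a factor vanishes are covered by continuity. The Jost asymptotics give
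\[
\Theta_{+\infty}=d\mu\wedge dk+2\im[dp\wedge d(\gamma+\ln a)],\qquad
\Theta_{-\infty}=-d\mu\wedge dk+2\im[dp\wedge d(\ln a-N(v))].
\]
Summing over $n$, we obtain $\omega(u)=\omega(v)+2\im(dp\wedge d\gamma)+2\,d\mu\wedge dk$.

The first step multiplies $f^{(2)}$ at $+\infty$ by $\lambda_2-\lambda_1$, multiplies $g^{(2)}$ at $-\infty$ by $1-\lambda_2/\lambda_1$, and increases $N$ by $2\mu_1$. The second step therefore has the constant $\gamma_2-\bar p_1+i\pi$. Adding the two contributions gives
\[
\omega(u)-\omega(v)=2\im\sum_jdp_j\wedge d\gamma_j+2\,d(\mu_1+\mu_2)\wedge d(k_1+k_2)=2\im\sum_jdp_j\wedge d\beta_j ,
\]
which is Eq.~(\ref{symp}). In particular, the derivative of each step is injective.

It remains to invert a step. By Eq.~(\ref{trace}), $\lambda_0$ is a simple zero of $a(\lambda;u)$, and this zero persists smoothly for all nearby fields $\tilde u$. Apply the construction (\ref{D}) to $\tilde u$, with this zero and with its bound state as $\Phi$. The adjugates of the resulting matrices intertwine the linear problems in the opposite direction. Up to scalars and a constant diagonal unitary factor, they again have the form (\ref{D}). This represents $\tilde u$ as the image of a point near $(v,p,\gamma)$, smoothly in $\tilde u$. $\square$

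We next need formulas for $\mathcal B$ that remain regular as $\zeta\to0$. The first row of the product of the two Darboux matrices has the form $(\lambda^2+b^\circ\lambda+b,\ c^\circ\lambda+c)$. From now on, $b$ and $c$ denote these coefficients; the first and third of Eqs.~(\ref{BT}) still hold. The row annihilates $(f_j,g_j)$ at $\lambda_j$ and $(\bar g_j,-\bar f_j)$ at $1/\bar\lambda_j$, which gives four linear equations. Put
\[
\Pi=\left(f_1f_2,\ g_1g_2,\ \frac{f_1g_2-f_2g_1}{2\sinh\zeta},\ \frac{f_1g_2+f_2g_1}{2}\right).
\]
Laplace expansion in the first two rows shows that the determinant of the system is $-4e^{2\re\sigma}|\sinh\zeta|^2\,\mathcal T(\Pi)/\bar\lambda_1\bar\lambda_2$, where
\[
\mathcal T(\Pi)=|\Pi_1|^2+|\Pi_2|^2+2\left[\cosh(2\re\sigma)-|\cosh\zeta|^2\right]|\Pi_3|^2+2|\Pi_4|^2 .
\]
This form is positive definite, because $\re\sigma>|\re\zeta|$. By Cramer's rule,
\begin{equation}
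b=\frac{\mathcal T(\Pi')}{\bar\lambda_1\bar\lambda_2\,\mathcal T(\Pi)},
\label{b}
\end{equation}
where $\Pi'$ is built from $(\lambda_jf_j,g_j)$.

Every minor of the first two rows in Cramer's rule is odd under the exchange $1\leftrightarrow2$. It therefore equals $\sinh\zeta$ times a linear form in $\Pi$ with coefficients holomorphic in $\sigma$ and $E$. The last two rows give conjugates of such expressions. Thus \emph{$b$ and $c$ are smooth functions of $\sigma$, $E$ and the point $[\Pi]$ of the compact space $\mathbb{CP}^3$, including at $E=0$}. Also, $c$ vanishes at the two points $[1,0,0,0]$ and $[0,1,0,0]$.

Let $\Pi(n)$ be built from $\Phi^{(j)}_{n+1}$, so that $u_n=b(\Pi(n))v_n+c(\Pi(n))$. For $v=0$ it is proportional to
\begin{equation}
\Pi^0(n)=\left(e^s,\ e^{-s},\ \frac{\sinh\zeta Y}{\sinh\zeta},\ \cosh\zeta Y\right),\qquad s=\sigma n+A-2i\im\sigma,\qquad Y=n+B .
\label{Pi0}
\end{equation}
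By Eqs.~(\ref{BT}) and (\ref{b}), $\ln(1+|u_n|^2)$ is then the second difference of $\ln\mathcal T(\Pi^0(n))$.

Put $W(v,q)=H_1(\mathcal B(v,q))$ and $W_0(q)=W(0,q)$. By Lemma~1, the following equations are exact:
\begin{equation}
\begin{aligned}
\dot\sigma&=-\tfrac i2\eta\,\partial_AW,&\qquad \dot A&=2i\cosh\sigma\cosh\zeta+\tfrac i2\eta\,\partial_\sigma W,\\
\dot E&=-i\eta\,\partial_BW,&\dot B&=2i\sinh\sigma\,\frac{\sinh\zeta}{\zeta}+i\eta\,\partial_EW .
\end{aligned}
\label{ode}
\end{equation}
The unperturbed collision corresponds to $v=0$ and
\begin{equation}
\sigma=\mu,\qquad\zeta=ik,\qquad\re A=-\mu x_c,\qquad B=B_*+\frac{i\Omega t}{k},\qquad B_*=\frac{\varphi}{2k}-x_c .
\label{q0}
\end{equation}
On this orbit $\mathcal T(\Pi^0)=4\tau$, which gives Eq.~(\ref{tau}).

\subsection{Dependence of the outcome on the phase and the collision point}
\label{sec:proof}

Let $\nu=\eta/k^2$. In this subsection and the next, $\lesssim$ and $O(\cdot)$ allow factors that are fixed powers of $x_0$. Only finitely many such powers occur, so taking $C$ large in Eq.~(\ref{hyp}) makes every $O(\nu)$ quantity small. Note that $1/k\le e^{\mu x_0/4}$ and $\mu x_0/2\le\Omega T\le\mu x_0$.

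With a small constant $c_0=c_0(\mu)$, we work in the convex region
\begin{gather*}
\|v\|\le c_0,\qquad|\sigma-\mu|\le c_0,\qquad|E+k^2|\le c_0k^2/x_0,\\
|\re A+\mu x_c|\le1,\qquad|\re B-B_*|\le c_0/k,\qquad|\im B|\le2\mu x_0/k .
\end{gather*}
Put $R=1+|B|\lesssim1/k$ and $R_1=1+|\re B|$. Let $\mathcal D$ denote any of the scaled derivatives $\partial_\sigma$, $\partial_A$, $R\,\partial_B$, $R^{-2}\partial_E$ or their conjugates, with $R$ treated as a constant.

\begin{lemma}
In this region,
\begin{gather}
|\mathcal DW_0|+|\mathcal D^2W_0|\lesssim1,\qquad|\mathcal D(W-W_0)|+\|\mathcal B(v,q)-\mathcal B(0,q)\|\lesssim\|v\|,
\label{est1}\\
|\partial_{\re B}W_0|\lesssim R_1R^{-2}+|\im E|\,R,\qquad|\partial_{\im E}W_0|\lesssim R_1R+|\im E|\,R^4 .
\label{est2}
\end{gather}
\end{lemma}

\emph{Proof.} Call a site near if $|n|\le C_1x_0$, and far otherwise. We first show that $|\mathcal D^l\Pi^0|\lesssim|\Pi^0|$ at near sites for $l\le2$. This is clear for the first two components. If $k\ge x_0^{-2}$, then $R\lesssim1$ and $1/|\zeta|\lesssim1$, so the derivatives of the last two components are $\lesssim e^{|\re\zeta Y|}\lesssim|\Pi^0|$.

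If $k<x_0^{-2}$, then
\begin{equation}
|\im\zeta Y|\le2,\qquad|\zeta Y|\lesssim1,\qquad R\lesssim1+|Y|\lesssim R .
\label{strip}
\end{equation}
The last two components are $Y(\zeta/\sinh\zeta)h_1(EY^2)$ and $h_2(EY^2)$, with the entire functions $h_1(x)=\sinh\sqrt x/\sqrt x$ and $h_2(x)=\cosh\sqrt x$. Their scaled derivatives are $\lesssim Re^{|\re\zeta Y|}$. The strip in Eq.~(\ref{strip}) contains no zero of $h_1$, so $|h_1|\gtrsim e^{|\re\zeta Y|}$ and $|\Pi^0|\gtrsim Re^{|\re\zeta Y|}$. This proves the claim.

At far sites, one of $e^{\pm s}$ dominates. If $C_1$ is large, the ratios of the other components to it, and their scaled derivatives, are $O(e^{-\mu|n|/2})$. The properties of $c$ now give $\|\mathcal D^l\mathcal B(0,q)\|\lesssim1$ for $l\le2$.

For $v\ne0$, let $J_n(p)$ be the matrix with columns $\lambda^{-n-1}\Phi^-_{n+1}$ and $\Phi^+_{n+1}$. By the Volterra equations, for $\re p\ge\mu/2$ its diagonal entries are $1+O(\|v\|^2)$ and its other entries are $O(\hat v_n)$. Here $\hat v_n=\sum_le^{-\mu|n-l|/2}|v_l|$, so that $\|\hat v\|\lesssim\|v\|$. Up to a scalar, $\Pi(n)=\mathcal J_n\Pi^0(n)$, where $\mathcal J_n$ is $J_n(p_1)\otimes J_n(p_2)$ written in the coordinates $\Pi$. The entries of $\mathcal J_n$ are even in $\zeta$ and have no pole at $\zeta=0$. By Cauchy's estimates, $\mathcal J_n-I$ and its derivatives in $\sigma$ and $E$ are $O(\hat v_n+\|v\|^2)$.

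The diagonal part of $J_n$ fixes the points $[1,0,0,0]$ and $[0,1,0,0]$. Hence the $n$th component of $\mathcal B(v,q)-\mathcal B(0,q)$, and its scaled derivative, is $O(\hat v_n+\|v\|^2)$ at near sites and $O(\hat v_n+\|v\|^2e^{-\mu|n|/2})$ at far sites. The derivatives of $H_1$ are bounded on bounded subsets of $\ell^2$, so Eq.~(\ref{est1}) follows.

If $k\ge x_0^{-2}$ or $R_1\ge R/2$, then Eq.~(\ref{est2}) follows from Eq.~(\ref{est1}). Otherwise we use a symmetry. At fixed $s$, the function $\ln\mathcal T(\Pi^0)$ is invariant under $(E,Y)\to(\bar E,-\bar Y)$. Its derivatives in $\re Y$ and $\im E$ therefore vanish at $(\re E,i\im Y)$. For near sites, Eq.~(\ref{strip}) holds on the segment from that point to $(E,Y)$. On this segment the second derivatives in $YY$, $EY$ and $EE$ are $O(R^{-2})$, $O(R)$ and $O(R^4)$. Since $|\re Y|\lesssim R_1$, the mean value theorem gives the bounds (\ref{est2}) for $\ln\mathcal T$. A derivative of $W_0$ is the sum of the second differences of the same derivative of $\ln\mathcal T$, with the bounded weights $(1+\rho_n)F'(\rho_n)$. There are $O(1)$ near sites, in our convention, and the far sites contribute $O(R^{-2})$ if $C_1$ is large. $\square$

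We now derive Eq.~(\ref{law}) in three steps.

\emph{Step 1: the solution stays in the region.} As long as it does, Eqs.~(\ref{inv}) and (\ref{ode}) give $dN(v)/dt=\eta\,\partial_{\im A}W$. The function $W_0$ does not depend on $\im A$, so $|dN(v)/dt|\lesssim\eta\|v\|$. Since $N(v)$ is comparable to $\|v\|^2$ and $T\lesssim1/k$, we obtain the first of the bounds
\begin{equation}
\|v\|\lesssim\nu k,\qquad|\sigma-\mu|\lesssim\nu k,\qquad|E+k^2|\lesssim\eta .
\label{crude}
\end{equation}
The second follows from $|\dot\sigma|\lesssim\eta$. For the third, put $\vartheta=\im B$. As $\eta|\partial_EW|\lesssim\eta R^2\lesssim\nu$, the derivative $\dot\vartheta$ lies between positive constants. Integrating $|\dot E|\lesssim\eta/(1+|\vartheta|)$ gives the third bound.

Inserting Eq.~(\ref{crude}) in Eq.~(\ref{ode}), we find
\begin{equation}
\dot\vartheta=\Omega/k+O(\nu),\qquad|\re\dot B|\lesssim\nu,\qquad|\re A+\mu x_c|\lesssim\nu .
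\label{crude2}
\end{equation}
These estimates strictly improve all the inequalities that define the region. The representation $u=\mathcal B(v,q)$ and the estimates therefore hold on all of $[-T,T]$. From now on we use $\vartheta$ as the time variable.

\emph{Step 2: the relative phase.} Equation (\ref{crude2}) allows $\re B$ to drift by $\nu/k$ before the collision, which is too much. Put $R_*=1+|B_*|$, and consider $\vartheta\le0$ for as long as $R_1$ stays within a factor of $2$ of $R_*$. Then $R$ is comparable to $R_*+|\vartheta|$. We have $\im\dot E=-\frac\eta2\partial_{\re B}W$ and $\|v\|\lesssim1/R$, so Lemma~2 gives
\[
\left|\frac{d\im E}{d\vartheta}\right|\lesssim\eta\left(R_*R^{-2}+R\,|\im E|\right).
\]
Since $\eta\int R\,d\vartheta\lesssim\nu$ is small, Gronwall's inequality yields $|\im E|\lesssim\eta R_*/R$.

The unperturbed term in $\re\dot B$ is $O(|\im\sigma|+|\im E|)=O(\nu k)$, and the other term is $\frac\eta2\partial_{\im E}W$. Hence
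\[
\left|\frac{d\re B}{d\vartheta}\right|\lesssim\nu k+\eta\left(R_*R+|\im E|\,R^4+\|v\|R^2\right)\lesssim\nu kR_* .
\]
Thus $|\re B-B_*|\lesssim\nu R_*$, which shows that the assumption on $R_1$ holds up to $\vartheta=0$. For $\vartheta>0$ we use Eq.~(\ref{crude2}). Altogether,
\begin{equation}
|\re B-B_*|\lesssim\nu R\qquad\text{on }[-T,T].
\label{phase}
\end{equation}

\emph{Step 3: integration along the unperturbed orbit.} Let $q_0$ be the point of the orbit (\ref{q0}) with the same $\vartheta$ as $q$. By Eqs.~(\ref{crude})--(\ref{phase}), the differences in $\sigma$, $\re A$, $B/R$ and $R^2E$ are all $O(\nu)$. Equation (\ref{est1}) then gives $\mathcal DW(v,q)=\mathcal DW_0(q_0)+O(\nu)$. The final value of $\vartheta$ differs from $\Omega T/k$ by $O(\nu/k)$, and $R\gtrsim1/k$ between these two values.

Put $\mathcal I=\int_{-T}^TW_0\,dt$, taken along the orbit (\ref{q0}). Integrating Eq.~(\ref{ode}) and using $\int d\vartheta/R\lesssim1$, we obtain
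\[
\Delta\sigma=-\frac{i\eta}{4}\,\partial_{\re A}\mathcal I+O(\eta\nu/k),\qquad
\Delta E=-\frac{i\eta}{2}\,\partial_{\re B}\mathcal I+O(\eta\nu).
\]
The derivative in $\im B$ drops out, as $W_0$ is even in $t$. By Eq.~(\ref{q0}), $\partial_{\re A}=-(\partial_{x_c}+2k\partial_\varphi)/\mu$ and $\partial_{\re B}=2k\partial_\varphi$. Also, $\Delta\zeta=\Delta E/2ik+O(\eta^2/k^3)$. This gives Eq.~(\ref{law}) with $\mathcal I$ in place of $\M$.

Finally, by Eq.~(\ref{tail}), the times $|t|>T$ contribute to $\partial_{x_c}\M$ the sum
\[
\frac{2\mu}{\Omega}\sum_n\left[F_1(z+x_0)-F_1(z-x_0)\right],
\]
which vanishes because $x_0$ is an integer. Their remaining contributions to $\partial_{x_c}\M$ and $\partial_\varphi\M$ are $O(k^{-3}e^{-2\mu x_0})=O(\eta^{5/2})$. This proves Eq.~(\ref{law}). The statements about the $\ell^2$ distance and the radiation follow from Eqs.~(\ref{inv}), (\ref{est1}) and (\ref{crude}).

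\subsection{Dynamical invariants}

The radiation contributes $O(\|v\|^2)=O(\eta\nu)$ to the momentum. Substituting Eq.~(\ref{law}) in Eq.~(\ref{inv}) therefore gives $P=\eta\mathcal X\M+O(\eta\nu/k)$.

For the norm, we sum the logarithm of the last of Eqs.~(\ref{BT}) over each half of the lattice:
\[
N_+-N_-=-2\ln|b(\Pi(0))|+O(\|v\|^2).
\]
At $t=T$ we have $\re(\zeta B)=-\Omega T+O(\nu)$. Hence, for $v=0$, the terms containing $f_2g_1$ dominate $\Pi(0)$. The first two components have relative size $O(e^{-\Omega T})$, and the terms containing $f_1g_2$ have relative size $O(e^{-2\Omega T})$.

The block of $\mathcal J_0$ acting on $(\Pi_3,\Pi_4)$ is $I+O(\|v\|^2)$. The blocks that couple this pair to $(\Pi_1,\Pi_2)$ are $O(\|v\|)$, and $\mathcal T$ has no cross terms. Equation (\ref{b}) thus gives
\[
\ln|b(\Pi(0))|=\tilde\mu_2-\tilde\mu_1+O(\|v\|^2+e^{-2\Omega T}),
\]
where $e^{-2\Omega T}\lesssim\eta^3$. Therefore $N_+-N_-=2(\tilde\mu_1-\tilde\mu_2)+O(\eta\nu)$, which completes the proof of Theorem~1. $\square$

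The operator $\mathcal X$ shows that the momentum changes for two reasons. The term with $\partial_{x_c}\M$ comes from the broken translational symmetry. The other terms are proportional to the norm exchange, and would be present even if $\M$ did not depend on $x_c$.

\subsection{The role of the velocity and the perturbation strength}

We now show that the first-order terms in Theorem~1 cannot vanish identically, and that they grow as the collision slows down.

\begin{theorem}
Let $\mu>0$ and $F\ne0$. For every $k\in(0,\pi/2]$ and every $x_c$, the functions $\partial_\varphi\M$ and $\mathcal X\M$ have only finitely many zeros in $[-\pi,\pi]$. Moreover, there is $c_*\in(0,1]$, independent of $k$ and $x_c$, such that
\begin{equation}
\max_\varphi|\partial_\varphi\M|\ge c_*/k .
\label{lower}
\end{equation}
\end{theorem}

\emph{Proof.} Continue $\M$ to complex $\varphi$. The function $\tau(z,t)$ vanishes at a real $t$ only if $w(z)\in(-\infty,0]$. This means that
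\[
2kz+\re\varphi\in2\pi\mathbb Z,\qquad|\im\varphi|\ge2\operatorname{arsinh}(\kappa^{-1}\cosh\mu z).
\]
Let $z_0$ be a value of $n-x_c$ of least modulus, and put $\varphi_*=2\operatorname{arsinh}(\kappa^{-1}\cosh\mu z_0)$. By Eq.~(\ref{tail}), $\partial_\varphi\M$ and $\mathcal X\M$ are analytic for $|\im\varphi|<\varphi_*$.

Let $\varphi$ tend to $-2kz_0+i\varphi_*$ vertically from below, so that $w(z_0)\downarrow0$. No other site satisfies the two conditions above at the limit point. If two sites have the least modulus, they are neighbors, and $0<2k\le\pi$ excludes the second one. Since $F$ is a polynomial, $\tau(z_0,t)$ appears in a denominator only in the term $z=z_0$. The sum of all the other terms remains bounded.

Let $l$ be the degree of $F$. The most singular part of the term $z=z_0$ is a nonzero multiple of
\[
\int\frac{dt}{[w+(1+\kappa^2)\Omega^2t^2]^{2l}}\propto w^{1/2-2l},
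\]
because $\tau(z_0\pm1,0)\ne0$. Its derivative along $\mathcal Y=\partial_\varphi$ or $\mathcal Y=\mathcal X$ is a nonzero multiple of $w^{-1/2-2l}[\mathcal Yw+o(1)]$. At the limit point, $\partial_\varphi w=\frac i2\kappa^2\sinh\varphi_*$ is imaginary and nonzero, while $(\partial_{x_c}+2k\partial_\varphi)w=-\mu\sinh2\mu z_0$ is real. So $\mathcal Yw\ne0$ in both cases. The two analytic periodic functions are thus unbounded in the strip, and they have finitely many real zeros per period.

For Eq.~(\ref{lower}), put $\varphi=2ky$ and $G(y,x_c,k)=2k\,\partial_\varphi\M=\sum_n\int\partial_yF(|U_n|^2)\,dt$. Uniformly in $k$,
\[
\tau\ge\cosh^2\mu z+4t^2\sinh^4\mu,\qquad|\partial_y\tau|\le\mathrm{const}\,|z+y| .
\]
The derivative $\partial_yF$ is a bounded factor times the second difference of $\partial_y\tau/\tau$. By dominated convergence, $G$ extends continuously to $k=0$, where
\[
\tau=\cosh^2\mu z+\sinh^2\mu\left[(z+y)^2+4t^2\sinh^2\mu\right].
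\]
This is the double-pole soliton. The preceding argument applies to it in the variable $y$, with the singularity at $y=-z_0+i\cosh\mu z_0/\sinh\mu$. Hence $G(\cdot,x_c,k)\not\equiv0$ at every point of the compact set $[0,1]\times[0,\pi/2]$. Continuity gives a positive lower bound for $\sup_y|G|$ on this set. $\square$

Take $x_0=\lceil(2/\mu)\ln(1/\eta)\rceil$. Theorems 1 and 2, together with Eq.~(\ref{crude}), show that
\begin{equation}
c_*\,\frac\eta k\le\max_\varphi|N_+-N_-|\le x_0^C\,\frac\eta k\qquad\text{whenever }\chi\le c_* .
\label{two}
\end{equation}
At fixed $k$, Eq.~(\ref{law2}) and Theorem~2 prove the linear growth observed in Ref.~\cite{DKMF}. At the smallest $k$ allowed in Eq.~(\ref{two}), however,
\begin{equation}
\max_\varphi|N_+-N_-|\ge c_*^{3/2}\,x_0^{-C/2}\sqrt\eta .
\label{sqrt}
\end{equation}
Thus \emph{no bound of the form $\mathrm{const}\cdot\eta^\alpha$ with $\alpha>1/2$ holds uniformly in the velocity}. The mechanism is visible in Eq.~(\ref{crude}). The collision changes the \emph{square} of the eigenvalue splitting by an amount of order $\eta$, and in a slow collision the splitting itself is small.

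\subsection{Mutual compensation of perturbations}

The constants $C$ and $c_*$ can be chosen uniformly when $F$ ranges over a compact set of nonzero polynomials of bounded degree. For the model (\ref{source}) at fixed $h$ and $\mu$, Eq.~(\ref{two}) therefore bounds the maximal exchange from below by a constant times $(|\delta|+|\varepsilon|)/k$. No ratio of $\varepsilon$ to $\delta$ cancels the first-order effect, and adding higher powers of the intensity does not help.

An intersite term does cancel it. The idea that currents of conserved quantities break integrability only weakly is taken from Refs.~\cite{SM,VMSM}. Put $j_n=2\im(\bar u_nu_{n+1})$. Direct differentiation along the AL flow gives
\begin{equation}
H_1^*:=\sum_n\left[\rho_n+\tfrac12\re(\bar u_nu_{n+1})^2\right]
=\frac12\frac{d}{dt}\sum_nnj_n+\re\sum_n\left[(1+\rho_n)\bar u_{n-1}u_{n+1}+\tfrac12(\bar u_nu_{n+1})^2\right].
\label{weak}
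\end{equation}
The last sum is minus the coefficient of $\lambda^{-2}$ in $\ln a$, so on two-soliton states it depends only on $p_1$ and $p_2$. Between $-T$ and $T$, each soliton advances by the integer distance $2x_0$. Hence, up to exponentially small terms, $\int_{-T}^TH_1^*\,dt$ does not depend on $\varphi$ or $x_c$, and $H_1^*$ has the same value at $t=\pm T$.

For fixed $k$ and small $\eta$ we have $k\ge x_0^{-2}$. In this case, the derivation of $\Delta\sigma$ and $\Delta E$ in Sec.~\ref{sec:proof} uses only the smoothness and phase invariance of $H_1$, and the equality of its values at $t=\pm T$. It therefore applies to $H_1^*$, that is, to the lattice
\begin{equation}
i\dot u_n+(1+\rho_n)\left[u_{n+1}+u_{n-1}+\eta u_n+\tfrac\eta2\,\bar u_n(u_{n+1}^2+u_{n-1}^2)\right]=0 .
\label{elastic}
\end{equation}
This is the Salerno model with an added four-wave-mixing term. For all fixed $\mu$ and $k$, and all $\varphi$ and $x_c$, its collisions change the soliton parameters by at most $x_0^C\eta^2$.

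The same identity explains the approximate compensation found in Ref.~\cite{DKMF}, by an argument in the spirit of Kodama's normal form \cite{Kod}. Let $\mu\to0$ with $k/\mu$ fixed, and put $\Sigma_l=\sum_n\rho_n^l$. For two functionals, write $\simeq$ if the $\varphi$-derivatives of their time integrals over $U$ agree up to $O(\mu^5)$. Since $\rho\sim\mu^2$, $z\sim1/\mu$ and $t\sim1/\mu^2$, the functional $\Sigma_3$ contributes $O(\mu^3)$, and $\Sigma_l\simeq0$ for $l\ge4$. Conservation of $N$ and Eq.~(\ref{weak}) give
\begin{equation}
\Sigma_1-\tfrac12\Sigma_2+\tfrac13\Sigma_3\simeq0,\qquad
\Sigma_1+\tfrac12\Sigma_2\simeq\tfrac14\sum_n\left[(\rho_{n+1}-\rho_n)^2+j_n^2\right].
\label{rel}
\end{equation}

By Eq.~(\ref{tau}), the right-hand side of the second relation and $\Sigma_3$ can be evaluated, with relative error $O(\mu^2)$, on the two-soliton solution of $iu_t+u_{xx}+2|u|^2u=0$. For this equation, with $j=2\im(\bar uu_x)$, integration by parts gives
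\begin{gather*}
\frac d{dt}\iint_{x<x'}\rho(x)j(x')\,dx\,dx'=2\int(\rho_x^2-\rho^3)\,dx,\\
\frac d{dt}\int x\left[\im(\bar u_xu_{xx})-\tfrac32\rho j\right]dx=2H_5+\int\left(\tfrac34j^2+\tfrac54\rho_x^2-2\rho^3\right)dx .
\end{gather*}
Here $H_5=\int(|u_{xx}|^2-6\rho|u_x|^2-\rho_x^2+2\rho^3)\,dx$ is the standard fifth NLS invariant, and it does not depend on $\varphi$. The quantities differentiated on the left lose their dependence on $\varphi$ as $t\to\pm\infty$. Hence $\int\rho_x^2\,dx\simeq\int j^2dx\simeq\Sigma_3$.

Equations (\ref{rel}) now give $\Sigma_1\simeq\Sigma_3/12$ and $\Sigma_2\simeq5\Sigma_3/6$. For the perturbation (\ref{cq}), this means that
\begin{equation}
\eta\,\partial_\varphi\M=\frac{a_3-4a_5}{12}\,\partial_\varphi\M_3+O\!\left((|a_3|+|a_5|)\mu^5\right),
\end{equation}
where $\M_3$ is the function (\ref{M}) for $F=\rho^3$. For broad solitons, the cubic and quintic terms thus produce the same dependence on the phase. Their leading contributions cancel at
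\begin{equation}
\varepsilon=\tfrac14h^2\delta(1-\delta).
\label{ratio}
\end{equation}
For $h=0.8$ and $\delta=0.08$, this gives $\varepsilon\approx0.012$. The value found empirically in Ref.~\cite{DKMF}, at $\mu=0.75$, was $0.01$.

\section{Discussion and Conclusions}

We have obtained the outcome of a collision of identical solitons in the perturbed AL lattice as an explicit function of the amplitude, velocity, phase difference and collision point. The result, Eqs.~(\ref{law}) and (\ref{law2}), comes with an error bound that takes the radiation into account and is uniform in $k$ down to $\sqrt\eta$ times a power of $\ln(1/\eta)$. It proves that norm exchange and momentum nonconservation occur at first order for every polynomial onsite perturbation.

The result also refines two conclusions of Ref.~\cite{DKMF}. First, the linear dependence on the perturbation holds at fixed velocity, but slow collisions give an exchange of nearly square-root size, Eq.~(\ref{sqrt}). Second, the compensation between onsite terms is only approximate. It takes place at the ratio (\ref{ratio}) for broad solitons, while the lattice (\ref{elastic}) is free of first-order exchange at every amplitude.

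The theorems are asymptotic, and we have not computed their constants. The runs of Ref.~\cite{DKMF} with $k=0.1$ and $\delta=0.04$ or $0.08$ have $a_3/k^2>1$, so they lie outside the proved range, and the agreement with Eq.~(\ref{ratio}) is only indicative. Our statements concern the finite interval $[-T,T]$, and not the later slow radiation by each moving soliton. The range $k\le\sqrt\eta$ is not covered either. There the kinetic energy of the solitons becomes comparable to the Peierls-Nabarro barrier, and repeated collisions may be possible. Equations (\ref{ode}) remain exact in that range and offer a starting point for its study.

\end{document}
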